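# The quantum queer superalgebra is a Drinfeld twist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Olshanski's quantum queer superalgebra $U_q(\mathfrak q_n)$ is not quasitriangular. We construct an explicit universal $R$-matrix of coboundary type, and deduce that $U_h(\mathfrak q_n)$ is a Drinfeld twist of $U(\mathfrak q_n)[[h]]$. Hence, for transcendental $q$, the quantum and classical categories $\mathcal O$ are equivalent. For every $q$ that is not a root of unity, we prove that all irreducible characters with integral highest weight are classical. We also determine, for $q^4\ne1$, exactly when natural isomorphisms $M\otimes N\cong N\otimes M$ exist.

## 1. Introduction

Let $\mathfrak g=\mathfrak q_n$, and let $U_q$ be Olshanski's quantization of $U(\mathfrak g)$ [Ol]. Brown, Davidson and Kujawa [BDK, §1.1] list several basic open problems about $U_q$:

- Are there canonical isomorphisms $M\otimes N\to N\otimes M$ for finite-dimensional modules?
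- Is there a universal $R$-matrix?
- What are the characters of the non-polynomial simple modules?
- What happens at roots of unity?

We solve the first three, and solve the first at roots of unity as well.

### Previous results

Polynomial representations are semisimple and have the classical characters [GJKK, GJKKK]. Other simple modules have classical limits, but these limits were not known to be simple.

The webs of [BDK] give isomorphisms $M\otimes N\cong N\otimes M$ when $M,N$ are tensor products of symmetric powers of the natural module and their duals. These isomorphisms are not natural in both arguments. Savage [Sa] formalized the situation as a "chiral braiding", natural in one argument only. A quasitriangular structure does not exist [Ol; GJKK, Introduction].

Drinfeld [Dr] proved that the quantum group of a semisimple Lie algebra is a twist of its enveloping algebra. Geer [Ge] obtained the analogue for contragredient superalgebras. Neither method covers $\mathfrak q_n$, which has no Whitehead lemma and no nondegenerate even invariant form. Enriquez and Halbout [EH] construct a coboundary quantization of any coboundary Lie bialgebra, but that does not identify it with Olshanski's algebra.

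### New results

Let $H$ be the $h$-adic form of $U_q$, with $q=e^h$. Let $(V,\rho)$ be the natural module, $c$ its odd involution, and $\mathsf L\in H\otimes\operatorname{End}V$ the matrix of generators. Full definitions are in §2.

**Theorem A.**

1. There is an even $R\in H\hat\otimes H$, with $R\equiv1\pmod h$, such that
$$R\,\Delta(u)=\Delta^{\rm op}(u)\,R,\qquad R_{12}\,(\Delta\otimes1)(R)=R_{23}\,(1\otimes\Delta)(R),\tag{1}$$
and $(1\otimes\rho)(R)=\tfrac12(\mathsf L+c\mathsf Lc)$. The element $\bar R=R(R_{21}R)^{-1/2}$ satisfies (1) and $\bar R_{21}\bar R=1$. Thus $H$ is a coboundary Hopf superalgebra.
2. There are an isomorphism of superalgebras $\phi:U(\mathfrak g)[[h]]\to H$ and an even $J\equiv1\pmod h$ in $H\hat\otimes H$ such that $J\Delta(\cdot)J^{-1}$ corresponds under $\phi$ to the undeformed coproduct. The map $\phi$ is the identity modulo $h$ and on the even Cartan subalgebra.

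For $\zeta\in\mathbb C^\times$ with $\zeta^4\ne1$, let $U_\zeta$ be the specialization at $q=\zeta$. Let $\mathcal O_\zeta$ be the category of $\mathbb Z^n$-graded weight modules of type 1, with finite-dimensional weight spaces and with weights bounded above by finitely many weights. Let $\mathcal O$ be the same category for $\mathfrak g$. Denote the simple objects by $L_\zeta(\lambda)$ and $L(\lambda)$.

**Theorem B.** If $\zeta$ is transcendental, there is an equivalence $\mathcal O_\zeta\simeq\mathcal O$ that is the identity on underlying weight-graded superspaces. It preserves tensor products up to natural isomorphism.

So blocks, extensions and tensor product decompositions are all classical, both in $\mathcal O$ and for finite-dimensional modules.

**Theorem C.** If $\zeta$ is not a root of unity, then $\operatorname{ch}L_\zeta(\lambda)=\operatorname{ch}L(\lambda)$ for all $\lambda\in\mathbb Z^n$.

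In particular, the formulas of Penkov–Serganova [PS] and Brundan [Br] give the characters of all finite-dimensional simple objects of $\mathcal O_\zeta$.

Let $\operatorname{Rep}_\zeta$ be the category of finite-dimensional comodules over the quantum coordinate superalgebra at $\zeta$.

**Theorem D.**

1. Over any field containing $\mathbb Q(q)$, the element $R$ defines natural isomorphisms $M\otimes N\to N\otimes M$ for all finite-dimensional integral weight modules of type 1.
2. Let $\zeta^4\neq1$. Natural even isomorphisms $M\otimes N\to N\otimes M$ exist on $\operatorname{Rep}_\zeta$ if and only if $\zeta$ is not a root of unity of order divisible by $4$.

We do not claim the equivalence of Theorem B for algebraic $\zeta$, or a character formula at roots of unity.

## 2. Conventions

All objects are super, and the sign rule is in force. As in [BDK], homomorphisms may be odd, and *natural* refers to all homomorphisms. Write $\tau$ for the graded flip and $z=q-q^{-1}$.

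The space $V$ has basis $v_a$, $a\in\{\pm1,\dots,\pm n\}$, with parity $p(a)=0$ for $a>0$ and $p(a)=1$ for $a<0$. Put $V_i=\langle v_i,v_{-i}\rangle$ and $\varphi(a,b)=(-1)^{p(b)}\delta_{|a|,|b|}$. Define $cv_a=\sqrt{-1}\,(-1)^{p(a)}v_{-a}$ and
$$T(v_a\otimes v_b)=q^{\varphi(a,b)}(-1)^{p(a)p(b)}v_b\otimes v_a+z\delta_{a<b}\,v_a\otimes v_b+z\delta_{-a<b}(-1)^{p(b)}v_{-a}\otimes v_{-b}.\tag{2}$$
The operators $T_i,c_i$ on $V^{\otimes l}$ satisfy the Hecke–Clifford relations. In particular,
$$c^2=1,\qquad T-T^{-1}=z,\qquad Tc_1=c_2T.$$
Let $Q\subset\operatorname{End}V$ be the supercommutant of $c$. Classically, $\rho:\mathfrak g\to Q$ is bijective.

Put $S=\tau T$. The algebra $U_q$ is generated by the entries of the even matrix $\mathsf L=\sum_{a\le b}\mathsf L_{ab}\otimes E_{ab}$, subject to
$$\mathsf L_{aa}\mathsf L_{-a,-a}=1,\qquad \mathsf L^{12}\mathsf L^{13}S^{23}=S^{23}\mathsf L^{13}\mathsf L^{12}.$$
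We have $(\Delta\otimes1)\mathsf L=\mathsf L^{13}\mathsf L^{23}$ and $(\rho\otimes1)\mathsf L=S$. Both $T$ and $c$ are module maps. The entry $\mathsf L_{ab}$ has weight $\varepsilon_{|b|}-\varepsilon_{|a|}$. Set $K_i=\mathsf L_{ii}$ and $\bar k_i=-z^{-1}\mathsf L_{-i,i}$. The $\bar k_i$ anticommute, and
$$\bar k_i^2=\frac{K_i^2-K_i^{-2}}{q^2-q^{-2}}.\tag{3}$$
*Type 1* means that $K_i$ acts on the weight space $M_\mu$ by $q^{\mu_i}$.

We use two forms of $U_q$.

- Let $\mathcal A=\mathbb Q[q^{\pm1},(q^4-1)^{-1}]$. The $\mathcal A$-algebra generated by the $\mathsf L_{ab}$ specializes to $U_\zeta$.
- Let $H^\circ$ be the $\mathbb C[[h]]$-algebra generated by the entries of $(\mathsf L-1)/h$, and let $H$ be its completion. Then $H$ is topologically free and $H/hH=U(\mathfrak g)$ [Ol; GJKK, §5]. The elements $k_i=h^{-1}\log K_i$ are primitive.

By the Chevalley presentation [GJKK, §§2, 5], both forms are spanned by triangular products $U^-U^0U^+$, and the weight spaces of $U^\pm$ are finitely generated.

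A *tensor module* is a tensor product of copies of $V$ and $V^*$, with its standard basis. The matrix coefficients of tensor modules span an $\mathcal A$-bialgebra $O_{\mathcal A}$. Its specialization is the coordinate superalgebra defining $\operatorname{Rep}_\zeta$.

## 3. The universal R-matrix

For a module $M$, the defining relations show that
$$\beta_M=\tau\mathsf L:M\otimes V\to V\otimes M$$
is a module isomorphism, natural in $M$. It satisfies $\beta_{M\otimes N}=(\beta_M\otimes1)(1\otimes\beta_N)$ and $\beta_V=T$. It fails to intertwine $c$, and we repair this by averaging.

### 3.1. The averaged crossing

Write $c$ for $1\otimes c$ on $M\otimes V$. Put
$$d_M=\mathsf L^{-1}c\mathsf L=\beta_M^{-1}(c\otimes1)\beta_M.$$
This is an odd involution, natural in $M$; compare the odd affine generator of [Sa]. Define the module map
$$\gamma_M=\tau\circ\tfrac12(\mathsf L+c\mathsf Lc)=\tfrac12(c\otimes1)\beta_M(c+d_M).$$
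It is natural in $M$, and $\gamma_M(1\otimes c)=(c\otimes1)\gamma_M$. Iterate it by setting $\gamma^{(0)}_M=1$ and
$$\gamma_M^{(l)}=(1_V\otimes\gamma_M^{(l-1)})\,\gamma_{M\otimes V^{\otimes(l-1)}}:\ M\otimes V^{\otimes l}\to V^{\otimes l}\otimes M.$$

**Lemma 3.1.** Put $T'=-c_1c_2T^{-1}c_2c_1$. For every $M$,
$$\gamma^{(l)}_Mc_i=c_{l+1-i}\gamma^{(l)}_M,\qquad \gamma_M^{(l)}T_i=T'_{l-i}\gamma_M^{(l)}.$$

*Proof.* Naturality and induction give the first identity, and reduce the second to $l=2$.

On $M\otimes V\otimes V$ put $d_1=d_M\otimes1$, $d_2=d_{M\otimes V}=T^{-1}d_1T$, and $a_i=c_i+d_i$. By naturality, each of $c_2,d_2$ anticommutes with each of $c_1,d_1$. From $Tc_1=c_2T$, $Td_2=d_1T$ and $T-T^{-1}=z$ we get
$$Ta_1=a_2T+z(d_1-d_2),\qquad Ta_2=a_1T+z(c_2-c_1).$$
Since $a_2c_2=1+d_2c_2=d_2a_2$, it follows that
$$Ta_1a_2=a_2a_1T+za_2(c_2-c_1)+z(d_1-d_2)a_2=-a_1a_2T+za_1a_2=-a_1a_2T^{-1}.$$
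Equivalently, $a_1a_2T=-T^{-1}a_1a_2$.

Put $B=(1\otimes\beta_M)\beta_{M\otimes V}$. Naturality of $\beta$, applied to $c+d_M$, gives $\gamma_M^{(2)}=\frac14c_1c_2Ba_1a_2$. Applied to $\beta_M$, it gives $BT=TB$. Hence
$$\gamma_M^{(2)}T=-\tfrac14c_1c_2T^{-1}Ba_1a_2=T'\gamma_M^{(2)}.\qquad\square$$

The point is that $T'$ does not depend on $M$. Over $\mathbb C[[h]]$, the map $\gamma^{(l)}_{\mathbf 1}$ for the trivial module is invertible. Therefore
$$\sigma_{M,l}=\big((\gamma^{(l)}_{\mathbf 1})^{-1}\otimes1\big)\gamma_M^{(l)}$$
is a module map that intertwines each $T_i$ and each $c_i$ with itself.

To write it explicitly, number the factors of $H\otimes\operatorname{End}(V)^{\otimes l}$ by $0,\dots,l$. Put
$$\Lambda_j=\mathsf L^{0j}S^{1j}\cdots S^{j-1,j},\qquad G_j=\tfrac12(\Lambda_j+c_j\Lambda_jc_j),\qquad g_l=(\epsilon\otimes1)(G_1\cdots G_l),$$
where $\epsilon$ is the counit. Then $\sigma_{M,l}=\tau R_l$, with
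$$R_l=g_l^{-1}G_1\cdots G_l.\tag{4}$$
Taking $M=H$ shows that $R_l$ commutes with all $T_i$ and $c_i$. We now show that the $R_l$ come from a single element of $H\hat\otimes H$.

### 3.2. Recognizing universal elements

For a family $x_l\in H\otimes\operatorname{End}(V)^{\otimes l}$, $l\ge0$, define
$$\partial_lx=\sum_{A\subset\{1,\dots,l\}}(-1)^{l-|A|}(x_{|A|})_A.$$
The subscript $A$ places the matrix factors in the positions $A$, in increasing order. By Möbius inversion, the $\partial_lx$ determine the $x_l$.

**Lemma 3.2.** Letting the second factor act on $V^{\otimes l}$ identifies $H\hat\otimes H$ with the module $\mathcal F$ of families such that

- $x_l$ supercommutes with all $T_i$ and $c_i$, and
- $\partial_lx\to0$ in the $h$-adic topology.

*Proof.* Let $u$ be a product of $N$ entries of $(\mathsf L-1)/h$. On $V^{\otimes l}$ it is, up to sign, an entry of
$$h^{-N}\prod_{r=1}^N(S^{1r'}\cdots S^{lr'}-1),$$
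where the $r'$ label auxiliary copies of $V$. Expand in the variables $S^{ir'}-1$, each divisible by $h$. The alternating sum keeps only the monomials involving every index $1,\dots,l$. So $h^{l-N}$ divides $\partial_lu$ for $l\geq N$. By density, $H\hat\otimes H$ maps into $\mathcal F$.

A family in $\mathcal F$ whose terms are all divisible by $h$ lies in $h\mathcal F$. Since $T\equiv\tau\pmod h$, the map $\partial$ embeds $\mathcal F/h\mathcal F$ in
$$U(\mathfrak g)\otimes\bigoplus_l(Q^{\otimes l})^{\mathfrak S_l}.$$
For $u=u_1\cdots u_N$ with $u_i\in\mathfrak g$, we have $\partial_lu=0$ for $l>N$, and $\partial_Nu$ is the symmetrization of $u_1\otimes\dots\otimes u_N$. By PBW, $\partial:U(\mathfrak g)\to\bigoplus_l(Q^{\otimes l})^{\mathfrak S_l}$ is bijective.

Thus $H\hat\otimes H\to\mathcal F$ is bijective modulo $h$. Its source is complete, and its target is separated and torsion-free. So it is bijective. $\square$

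The same PBW argument shows that identities in $H^{\hat\otimes r}$ can be checked on tensor powers of $V$.

### 3.3. Proof of Theorem A(1)

Formula (4) expresses $R_l$ as a noncommutative power series in $\mathsf L^{0j}-1$, $S^{ij}-1$, and their conjugates by $c_j$. Each variable is divisible by $h$ and involves at most two indices. Setting to zero the variables with an index outside $A\cup\{0\}$ gives $(R_{|A|})_A$.

Hence $\partial_lR$ consists of the monomials involving every index $1,\dots,l$, and is divisible by $h^{\lceil l/2\rceil}$. Lemma 3.2 produces $R$. It is even, congruent to $1$, and satisfies $(1\otimes\epsilon)R=1=(\epsilon\otimes1)R$.

The first identity in (1) holds because each $\sigma_{M,l}$ is a module map. On $V^{\otimes k}\otimes V^{\otimes l}$, formula (4) reads $R=(g_k\otimes g_l)^{-1}g_{k+l}$. So both sides of the second identity act as $(g_k\otimes g_l\otimes g_m)^{-1}g_{k+l+m}$. Call their common value $\mathcal R$.

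The last step is Drinfeld's unitarization. The element $Z=R_{21}R$ commutes with $\Delta(H)$, and (1) gives
$$Z_{12}(\Delta\otimes1)(Z)=\mathcal R_{321}\mathcal R=Z_{23}(1\otimes\Delta)(Z).$$
In each of the outer products the two factors commute. So for $\bar R=RZ^{-1/2}$, both sides of the second identity in (1) equal $\mathcal R(\mathcal R_{321}\mathcal R)^{-1/2}$. The first identity is clear. Finally, $Z_{21}R=RZ$ gives $\bar R_{21}\bar R=1$. $\square$

## 4. The twist

For ordinary quantized enveloping algebras, the passage from a coboundary structure to an undeformed coproduct is due to Drinfeld [Dr, §3]. We give a complete proof in our setting.

Let $U=U(\mathfrak g)$, with coproduct $\Delta_0$. For $w\in U$ and $y\in U^{\otimes2}$, put
$$\delta w=1\otimes w-\Delta_0w+w\otimes1,\qquad \delta y=1\otimes y-(\Delta_0\otimes1)y+(1\otimes\Delta_0)y-y\otimes1.$$
Let $\Sigma\subset U^{\otimes2}$ be the subspace of symmetric tensors.

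**Lemma 4.1.** Every $y\in\Sigma$ with $\delta y=0$ equals $\delta w$ for some $w$, unique modulo $\mathfrak g$. Moreover, there is an even $\mathfrak g$-equivariant map $s:U^{\otimes3}\to\Sigma$ with $\delta s\delta=\delta$ on $\Sigma$.

*Proof.* Symmetrization identifies $U$ with the symmetric coalgebra on $\mathfrak g$, equivariantly. The degree $N$ part of $U^{\otimes p}$ is then $(C_N^p\otimes\mathfrak g^{\otimes N})_{\mathfrak S_N}$, where $C_N^p$ has as basis the maps $\{1,\dots,N\}\to\{1,\dots,p\}$. The differential and the flip come from $\mathfrak S_N$-maps between the $C_N^p$.

For an ordinary vector space $E$ in place of $\mathfrak g$, antisymmetrization identifies the second cohomology with $\Lambda^2E$ [Dr, §2]. So symmetric cocycles are coboundaries. Taking multilinear parts gives the same statement for $C_N^\bullet$, and hence for $\mathfrak g$. Uniqueness holds because the primitive elements of $U$ are $\mathfrak g$. The map $s$ exists because $\mathbb C\mathfrak S_N$ is semisimple. $\square$

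### Proof of Theorem A(2)

A *twist* will mean an even element $F\equiv1\pmod h$ of weight zero in $H\hat\otimes H$. Put $\Delta^F=F\Delta(\cdot)F^{-1}$. There is an even $\Phi\equiv1$ of weight zero with
$$(1\otimes\Delta^F)\Delta^F(u)\,\Phi=\Phi\,(\Delta^F\otimes1)\Delta^F(u),\tag{5}$$
namely $\Phi=F_{23}(1\otimes\Delta)(F)(\Delta\otimes1)(F)^{-1}F_{12}^{-1}$. Write $u^{[p]}$ for the sum of the $p$ copies of $u$ in $H^{\hat\otimes p}$.

We repeatedly use the following observation.

$(*)$ *If $u$ is $\Delta^F$-primitive modulo $h^m$ and $\rho(u)\equiv0\pmod{h^m}$, then $u\equiv0\pmod{h^m}$.*

Indeed, a leading coefficient of order less than $m$ would lie in $\mathfrak g\cap\ker\rho=0$.

**Step 1: lifting $\mathfrak g$.** We construct twists $F_m$ and even weight-preserving linear maps $\iota_m:\mathfrak g\to H$, lifting the inclusion, such that:

- $\Delta_m=\Delta^{F_m}$ is cocommutative;
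- $\iota_m(x)$ is $\Delta_m$-primitive modulo $h^m$, and $\rho\iota_m(x)\equiv\rho(x)\pmod{h^m}$;
- $\iota_{m+1}\equiv\iota_m\pmod{h^m}$.

Start with $F_1=\bar R^{1/2}$ and any such lift $\iota_1$. Here $F_1$ has weight zero by (1), and $(F_1)_{21}=F_1^{-1}$ makes $\Delta_1$ cocommutative.

Suppose stage $m$ is done. By $(*)$, $\iota_m$ is a Lie homomorphism modulo $h^m$. So PBW monomials in $\iota_m$ define a linear isomorphism $U[[h]]\cong H$ that is multiplicative modulo $h^m$. Use it to transport $s$ to $H$. Then $s$ commutes with $\operatorname{ad}\iota_m(\mathfrak g)$ modulo $h^m$.

For $u=\iota_m(x)$, write $\Delta_mu=u^{[2]}+h^my$. The reduction $\bar y$ lies in $\Sigma$. Write $\Phi=1+h\psi$. Expanding (5) gives
$$[\psi,u^{[3]}]\equiv h^{m-1}\delta\bar y\pmod{h^m},$$
and therefore
$$[s\psi,u^{[2]}]\equiv h^{m-1}s\delta\bar y\pmod{h^m}.$$
Put $F_{m+1}=(1-h\,s\psi)F_m$. The new factor is symmetric, so $\Delta_{m+1}$ is cocommutative. Moreover,
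$$\Delta_{m+1}u\equiv u^{[2]}+h^m(\bar y-s\delta\bar y)\pmod{h^{m+1}}.$$
By Lemma 4.1, $\bar y-s\delta\bar y=\delta w$. Then $u+h^mw$ is $\Delta_{m+1}$-primitive modulo $h^{m+1}$. Since $\rho(H)\subset Q[[h]]$ and $\rho:\mathfrak g\to Q$ is bijective, exactly one choice of $w$ gives $\rho(u+h^mw)\equiv\rho(x)\pmod{h^{m+1}}$. Set $\iota_{m+1}(x)=u+h^mw$.

**Step 2: the isomorphism.** The limit $\iota=\lim\iota_m$ is a Lie homomorphism. It induces a map $\phi:U[[h]]\to H$ that is the identity modulo $h$, hence an isomorphism. Each $k_i$ is primitive for every $\Delta_m$, so $(*)$ shows that $\phi$ fixes it. Identify $H$ with $U[[h]]$ through $\phi$. Then $\Delta_m\equiv\Delta_0\pmod{h^m}$.

**Step 3: making the twists converge.** Put $J_1=1$, and suppose $\Delta^{J_m}\equiv\Delta_0\pmod{h^m}$. Then $F_{m+1}J_m^{-1}$ commutes with $\Delta_0(U)$ modulo $h^m$. Its truncation $C$ to degrees less than $m$ in $h$ therefore commutes with $\Delta_0(U)$ exactly.

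Put $J_{m+1}=C^{-1}F_{m+1}$. Then $J_{m+1}\equiv J_m\pmod{h^m}$ and $\Delta^{J_{m+1}}\equiv\Delta_0\pmod{h^{m+1}}$. Take $J=\lim J_m$. $\square$

## 5. Proof of Theorem B

Let $\mathbb F$ be the completion of an algebraic closure of $\mathbb C((h))$. Let $\mathbb O$ be its valuation ring, whose residue field is $\mathbb C$. The field $\mathbb F$ is algebraically closed and has the cardinality of the continuum. So for transcendental $\zeta$ there is a field isomorphism $\mathbb F\cong\mathbb C$ with $e^h\mapsto\zeta$. Since $U_q$ is defined over $\mathbb Q(q)$ and $\mathfrak g$ over $\mathbb Q$, we may work over $\mathbb F$ with $q=e^h$.

Let $M$ be in the quantum category $\mathcal O$ and $m\in M_\mu$. By the triangular decomposition and (3), $H^\circ_\alpha m$ is a finitely generated $\mathbb C[[h]]$-module for each weight $\alpha$. So the action map $H^\circ_\alpha\to\operatorname{Hom}(M_\mu,M_{\mu+\alpha})$ is bounded, and extends by continuity to $H_\alpha$.

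Thus the quantum category is the category of weight modules with a continuous action of $\bigoplus_\alpha H_\alpha$, subject to the same finiteness conditions, on which $k_i$ acts on $M_\mu$ by $\mu_i$. The same argument describes the classical category using $\bigoplus_\alpha U_\alpha[[h]]$.

The isomorphism $\phi$ identifies the two descriptions without changing the underlying spaces or morphisms. The element $J$ acts by continuity on each weight space of $M\otimes N$. It gives a natural isomorphism between the quantum and classical tensor products. $\square$

## 6. Eigenvalues and translation functors

We continue over $\mathbb F$. On $M\otimes V$ put
$$X=c\,d_M,\qquad Y=X+X^{-1}=(c+d_M)^2-2,\qquad y(j)=2\,\frac{q^{2j+1}+q^{-2j-1}}{q+q^{-1}}.$$
For $M=V^{\otimes k}$, the operator $X$ is a Jucys–Murphy element of Jones and Nazarov [JN]. Define $\operatorname{res}a=\max(a,-1-a)$, so that $y(a)=y(\operatorname{res}a)$. A weight vector is *singular* if all elements of positive weight kill it.

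**Lemma 6.1.** Let $M$ be simple of highest weight $\lambda$. Every nonzero singular vector $w\in M\otimes V$ has weight $\lambda+\varepsilon_i$ for some $i$, and then $Yw=y(\lambda_i)w$.

*Proof.* Write $w'$ for the component of $w$ in $M_\lambda\otimes V$. By §5, $M$ has an $\mathbb O$-lattice reducing to the classical simple module. Rescale $w$ so that it reduces to a nonzero classical singular vector. In that reduction, the component of lowest $V$-weight has singular coefficients in $L(\lambda)$, so it lies in $L(\lambda)_\lambda\otimes V$. Hence $w'\ne0$.

So $w$ has weight $\lambda+\varepsilon_i$, and singular vectors are determined by $w'$. Write $w=w'+w''$, where $w''\in M\otimes V_{<i}$ and $V_{<i}=V_1\oplus\dots\oplus V_{i-1}$.

Let $\mathsf L^{(i)}$ be the block of $\mathsf L$ with indices $\pm i$. We claim that
$$(\mathsf Lw)'=\mathsf L^{(i)}w'.\tag{6}$$
By triangularity, it suffices to show that $\mathsf Lw''$ has no $v_{-i}$-component.

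For $|b|<i$, the element $\mathsf L_{-i,b}$ kills $w$. So $(\beta_M\otimes1)(1\otimes T)(w\otimes v_b)$ has no $v_{-i}$ in its first factor. Take the coefficient of $v_b$ in the last factor. By (2), $\mathsf L(1\otimes t_b)w$ has no $v_{-i}$-component, where
$$t_bv_a=(q_b\delta_{ab}+z\delta_{a<b})v_a,\qquad q_b=\begin{cases}q,&b>0,\\-q^{-1},&b<0.\end{cases}$$
Put $\pi_b=\prod_{b<a<i}q_a^{-2}$, the product over nonzero $a$. We have $z/q_b=1-q_b^{-2}$ and $\pi_{-i}=1$. By telescoping, $\sum_{|b|<i}q_b^{-1}\pi_bt_b$ is the projection onto $V_{<i}$. This proves (6).

The vectors $cw$ and $d_Mw$ are singular too, and $\mathsf Ld_M=c\mathsf L$. So (6) shows that $(Yw)'$ is obtained from $w'$ by using $\mathsf L^{(i)}$ in place of $\mathsf L$. Put
$$D=K_i\otimes E_{ii}+K_i^{-1}\otimes E_{-i,-i},\qquad N=-z\bar k_i\otimes E_{-i,i},\qquad N'=-z\bar k_i\otimes E_{i,-i}.$$
Then $\mathsf L^{(i)}=D+N$ and $c\mathsf L^{(i)}c=D^{-1}+N'$, with inverses $D^{-1}-N$ and $D-N'$. The resulting operator is
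$$(D-N')(D+N)+(D^{-1}-N)(D^{-1}+N')=K_i^2+K_i^{-2}+z^2\bar k_i^2.$$
By (3), it acts on $M_\lambda\otimes V_i$ as $y(\lambda_i)$. $\square$

Every nonzero generalized eigenspace of $Y$ is a submodule, so it contains a singular vector. Passing to composition factors, we see that for any $M$ in category $\mathcal O$ the eigenvalues of $Y$ are among the $y(j)$, $j\ge0$. Let $\Theta_jM$ be the generalized $y(j)$-eigenspace. The functor $\Theta_j$ is exact.

Put
$$[M]=\operatorname{ch}M\cdot\prod_{i<j}\frac{1-e^{\varepsilon_j-\varepsilon_i}}{1+e^{\varepsilon_j-\varepsilon_i}},\qquad \theta_j(e^\mu)=2\sum_{i:\ \operatorname{res}\mu_i=j}e^{\mu+\varepsilon_i}.$$
Thus $[M]$ records the expansion of $\operatorname{ch}M$ in Verma characters.

**Lemma 6.2.** For simple $M$,
$$[\Theta_jM]=\theta_j[M].\tag{7}$$

*Proof.* Take independent symbols $\omega_1,\omega_2,\dots$, and set $\omega_0=0$ and $\omega_{-a}=-\omega_a$. Two weights have the same classical central character exactly when the sums $\sum_i\omega_{\mu_i}$ agree [Br, Theorem 4.19]. Increasing an entry of residue $j$ by one adds $\omega_{j+1}-\omega_j$.

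By Theorem B, $M\otimes V$ therefore splits into summands $N_j$ with $[N_j]=\theta_j[M]$. A singular vector of weight $\lambda+\varepsilon_i$ in $N_j$ has $\operatorname{res}\lambda_i=j$. By Lemma 6.1, $N_j=\Theta_jM$. $\square$

## 7. Proof of Theorem D

Let $\mathcal B=\mathcal A[(1+q^{2m})^{-1}:m\ge1]$.

**Lemma 7.1.** For tensor modules $M,N$, the matrices $R_{M,N}^{\pm1}$ have entries in $\mathcal B$.

*Proof.* Call $N$ *good* if this holds for all tensor modules $M$. By (1), tensor products of good modules are good. So it suffices to treat $V$ and $V^*$.

The matrix $R_{M,V}=\frac12c\mathsf L(c+d_M)$ has entries in $\mathcal A$. The matrix of $\mathsf L$ is invertible over $\mathcal A$, by triangularity. The eigenvalues of $(c+d_M)^2$ are among
$$2+y(j)=\frac{2(q^j+q^{-j})(q^{j+1}+q^{-j-1})}{q+q^{-1}}\in\mathcal B^\times.$$
Hence $\det R_{M,V}$ is a unit, and $V$ is good.

Let $e:V^*\otimes V\to\mathbf 1$ be evaluation. There is also an invariant pairing $V\otimes V^*\to\mathbf 1$ that is diagonal with entries of the form $\pm q^j$ [BGJKW, Lemma 3.13]. Let $u:\mathbf 1\to V^*\otimes V$ be its inverse copairing.

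Even invariant pairings and copairings are unique up to scalars, because the even endomorphisms of $V$ are scalars. Since $R_{V^*,V}$ is invertible over $\mathcal B$, both $e'=eR_{V^*,V}^{-1}$ and $u'=R_{V^*,V}u$ are perfect over $\mathcal B$. Applying (1) on $M\otimes V^*\otimes V$ gives
$$(1\otimes e')(R_{M,V^*}\otimes1)=(1\otimes e)R_{M\otimes V^*,V}^{-1},$$
$$(R_{M,V^*}^{-1}\otimes1)(1\otimes u')=R_{M\otimes V^*,V}(1\otimes u).$$
The right sides are defined over $\mathcal B$, so $V^*$ is good. $\square$

**Existence.** By the lemma, $R$ is a convolution-invertible $\mathcal B$-valued form on $O_{\mathcal A}\otimes O_{\mathcal A}$. The identities (1) are identities for this form, so they survive any change of scalars from $\mathcal B$. This gives natural isomorphisms $\tau R$ on $\operatorname{Rep}_\zeta$ whenever $\zeta^{2m}\neq-1$ for all $m$. That condition says exactly that $\zeta$ is not a root of unity of order divisible by $4$.

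For part (1), it remains to see that every module in question is a comodule. It is defined over a finitely generated extension of $\mathbb Q(q)$, which embeds in $\mathbb F$ with $q\mapsto e^h$. Classically, a finite-dimensional integral weight module integrates to the supergroup $Q(n)$. So it is a subquotient of a sum of tensor modules. By §5, the same holds for $U_q$ over $\mathbb F$. Its matrix coefficients therefore lie in the span of $O_{\mathcal A}$, and this linear condition descends to the original field.

**Nonexistence.** Suppose $\zeta^{2m}=-1$, and let $\sigma$ be a natural even isomorphism. Put $W=V_1^{\otimes m}$.

The Hecke–Clifford module $W$ is generated by $v_{-1}^{\otimes m}$, on which every $T_i$ acts as $-\zeta^{-1}$. By (2), this eigenspace of $T$ on $V_1^{\otimes2}$ is spanned by
$$v_{-1}\otimes v_{-1},\qquad v_{-1}\otimes v_1-\zeta^2v_1\otimes v_{-1}.$$
In a joint eigenvector, the coefficients of rearranged monomials are therefore nonzero fixed multiples of one another, and monomials with two factors $v_1$ do not occur. So the joint eigenspace has dimension at most two. Hence the Hecke–Clifford supercommutant on $W$ is spanned by $1$ and $\bar k_1$. By (3), $\bar k_1^2=0$ on $W$.

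On $V^{\otimes m}\otimes V^{\otimes m}$, the map $\tau\sigma$ preserves the weight space $W\otimes W$. By naturality, its restriction lies in the exterior algebra on $\xi=\bar k_1\otimes1$ and $\eta=1\otimes\bar k_1$. Being even, it is central there. But it must conjugate
$$\Delta(\bar k_1)=\zeta^m\xi+\zeta^{-m}\eta\ne0$$
to $\Delta^{\rm op}(\bar k_1)=\zeta^{-m}\xi+\zeta^m\eta=-\Delta(\bar k_1)$. This is a contradiction. $\square$

## 8. Proof of Theorem C

Fix $\zeta$ not a root of unity. We show that generic simple modules stay simple at $\zeta$, using a functor of Arakawa–Suzuki type [AS].

### 8.1. Specialization

The parameter $q=\zeta e^h\in\mathbb F$ is transcendental. After a field automorphism, the results of §§5–6 apply to it. In its simple module of highest weight $\lambda$, choose an $\mathbb O$-lattice in the top weight space that is stable under the $\bar k_i$. It generates a lattice whose weight spaces are free of finite rank. Its reduction $W(\lambda)\in\mathcal O_\zeta$ has character $\operatorname{ch}L(\lambda)$.

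By (3), the Clifford form on a highest weight space has the same rank at $\zeta$ as classically. So the top weight spaces of $L_\zeta(\lambda)$ and $L(\lambda)$ have the same dimension, and
$$[W(\lambda)]=[L_\zeta(\lambda)]+\sum_{\mu<\lambda}m_{\lambda\mu}[L_\zeta(\mu)],\qquad m_{\lambda\mu}\in\mathbb Z_{\ge0}.\tag{8}$$
We must prove that every $m_{\lambda\mu}$ vanishes.

The values $y(j)$, $j\ge0$, remain distinct at $\zeta$. Reducing the characteristic polynomials of $Y$ on weight spaces proves (7) for $W(\lambda)$. Exactness and the unitriangularity of (8) then give (7) for every $M\in\mathcal O_\zeta$. All sums here are finite in each weight.

Call $\nu$ *deep* if $\nu_n>0$ and $\nu_i\geq\nu_{i+1}+2$ for all $i<n$.

**Lemma 8.1.** Let $\nu$ be deep. For $M\in\mathcal O_\zeta$, the coefficient of $e^\nu$ in $[M]$ is $\dim L(\nu)_\nu$ times the multiplicity of $L_\zeta(\nu)$ in $M$. The same holds classically.

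*Proof.* Classically, a weight $\mu\ge\nu$ with the same central character as $\nu$ is a permutation of $\nu$, and so equals $\nu$. This proves the classical statement. By inverting (8), it now suffices to show that $L_\zeta(\nu)$ occurs in $W(\mu)$ only when $\mu=\nu$.

Since $\nu$ is deep, (7) shows that the coefficient of $e^{\nu+\varepsilon_i}$ in $[\Theta_{\nu_i}L_\zeta(\nu)]$ is $2\dim L(\nu)_\nu\neq0$. So if $L_\zeta(\nu)$ occurs in $W(\mu)$, then $\Theta_{\nu_i}W(\mu)\ne0$ for every $i$.

By Lemma 6.1, the residues of the entries of $\mu$ are then a permutation of $\nu$. The weights $\mu$ and $\nu$ have the same sum of entries, so no entry of $\mu$ is negative. Thus $\mu$ is a permutation of $\nu$ with $\mu\geq\nu$, and $\mu=\nu$. $\square$

### 8.2. Affine Hecke–Clifford modules

On $M\otimes V^{\otimes k}$, let $X_i=c_id_i$ be the operator $X$ for the $i$th copy of $V$. From $d_{i+1}=T_i^{-1}d_iT_i$ we get
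$$c_iX_i=X_i^{-1}c_i,\qquad X_{i+1}=(T_i+zc_ic_{i+1})X_iT_i.$$
The other affine relations are commutation relations, and follow from naturality. So the affine Hecke–Clifford superalgebra $\mathcal H_k(\zeta)$ of [JN] acts by module endomorphisms.

Classically, the affine Sergeev superalgebra $\mathcal H_k$, with polynomial generators $x_i$, acts on $M\otimes V^{\otimes k}$ [HKS]. Here $\Theta_jM$ is the generalized $j(j+1)$-eigenspace of $x^2$. Formula (7) still holds. It is the limit of the generic formula, because $X\equiv1\pm2hx\pmod{h^2}$, and so $Y\equiv2+4h^2x^2\pmod{h^3}$.

A finite-dimensional module is *integral* if the eigenvalues of the $X_i+X_i^{-1}$ are of the form $y(j)$, or, classically, if those of the $x_i^2$ are of the form $j(j+1)$. Its *character* is the sum of the words $\mathbf j=(j_1,\dots,j_k)$, weighted by the dimensions of the simultaneous generalized eigenspaces. We use two published results.

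**(K)** After completion at these eigenvalues, both $\mathcal H_k(\zeta)$ and $\mathcal H_k$ are isomorphic to the completed quiver Hecke–Clifford superalgebra of type $B_\infty$, compatibly with the eigenspace idempotents [KKT, Theorems 4.4 and 5.4]. So they have the same irreducible integral characters. These characters are linearly independent [BK, §5].

**(H)** Let $\nu$ be dominant and typical, for example deep. The functor sending $M\in\mathcal O$ to the singular vectors of weight $\nu$ in $M\otimes V^{\otimes k}$ is exact. It sends a simple module to zero or to a direct sum of copies of one simple $\mathcal H_k$-module [HKS, §7].

For deep $\nu$, define
$$\Xi(M)=\sum_{\mathbf j}\big(\text{coefficient of }e^\nu\text{ in }\theta_{j_k}\cdots\theta_{j_1}[M]\big)\,\mathbf j.$$
Classically, (7) and Lemma 8.1 show that $\Xi(M)$ is the character of the module in (H). Thus $\Xi(W(\lambda))=\Xi(L(\lambda))$ is a multiple of a single irreducible character.

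For $M\in\mathcal O_\zeta$, the sum $\Xi(M)$ is a nonnegative rational combination of irreducible characters. To see this, truncate $\mathcal O_\zeta$ to modules with weights below a fixed finite set, chosen so as to include $M\otimes V^{\otimes k}$ and $L_\zeta(\nu)$. In the truncation, $L_\zeta(\nu)$ has a projective cover $P$: it is a summand of the object representing $N\mapsto N_\nu$. By (7) and Lemma 8.1, the $\mathcal H_k(\zeta)$-module $\operatorname{Hom}(P,M\otimes V^{\otimes k})$ has character a positive multiple of $\Xi(M)$.

Now apply $\Xi$ to (8) and use (K). We obtain:
$$m_{\lambda\mu}>0\quad\Longrightarrow\quad\Xi(L_\zeta(\mu))\text{ is a scalar multiple of }\Xi(L(\lambda)).\tag{9}$$

### 8.3. Conclusion

Suppose $m_{\lambda\mu}>0$. Choose a deep $\nu$ with $\nu_n>|\lambda_i|,|\mu_i|$ for all $i$, and put $k=\sum_i(\nu_i-\lambda_i)$. For $\kappa\in\{\lambda,\mu\}$, let $\mathbf j_\kappa$ be the concatenation, over $i=1,\dots,n$, of the segments
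$$\big(\operatorname{res}\kappa_i,\ \operatorname{res}(\kappa_i+1),\ \dots,\ \operatorname{res}(\nu_i-1)\big).$$
The operators $\theta_j$ along $\mathbf j_\kappa$ take $e^\kappa$ to a sum containing $e^\nu$.

Conversely, suppose they take $e^\alpha$ to a sum containing $e^\nu$. We claim that $\alpha\ge\kappa$. Read the word backwards, lowering coordinates starting from $\nu$. All letters in segments $i,\dots,n$ are smaller than $\nu_i$. The first lowering of a coordinate $r<i$ requires the letter $\nu_r-1\ge\nu_i$. So these segments lower only the coordinates $i,\dots,n$. Hence $\sum_{r\ge i}\alpha_r\le\sum_{r\ge i}\kappa_r$ for every $i$, with equality for $i=1$. This proves the claim.

It follows that $\Xi(L(\lambda))$ contains the word $\mathbf j_\lambda$. Since $[L_\zeta(\mu)]$ is supported on weights $\le\mu<\lambda$, it also follows that $\Xi(L_\zeta(\mu))$ contains $\mathbf j_\mu$ but not $\mathbf j_\lambda$. This contradicts (9).

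Therefore every $m_{\lambda\mu}$ is zero, and $\operatorname{ch}L_\zeta(\lambda)=\operatorname{ch}L(\lambda)$. $\square$

## References

- [AS] T. Arakawa, T. Suzuki, *Duality between $\mathfrak{sl}_n(\mathbb C)$ and the degenerate affine Hecke algebra*, J. Algebra 209 (1998).
- [BDK] G. Brown, N. Davidson, J. Kujawa, *Quantum webs of type Q*, arXiv preprint (2020).
- [BGJKW] G. Benkart, N. Guay, J. H. Jung, S.-J. Kang, S. Wilcox, *Quantum walled Brauer–Clifford superalgebras*, J. Algebra 454 (2016).
- [BK] J. Brundan, A. Kleshchev, *Hecke–Clifford superalgebras, crystals of type $A_{2\ell}^{(2)}$ and modular branching rules for $\widehat S_n$*, Represent. Theory 5 (2001).
- [Br] J. Brundan, *Kazhdan–Lusztig polynomials and character formulae for the Lie superalgebra $\mathfrak q(n)$*, Adv. Math. 182 (2004).
- [Dr] V. Drinfeld, *Quasi-Hopf algebras*, Leningrad Math. J. 1 (1990).
- [EH] B. Enriquez, G. Halbout, *Quantization of coboundary Lie bialgebras*, Ann. of Math. 171 (2010).
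- [Ge] N. Geer, *Etingof–Kazhdan quantization of Lie superbialgebras*, Adv. Math. 207 (2006).
- [GJKK] D. Grantcharov, J. H. Jung, S.-J. Kang, M. Kim, *Highest weight modules over quantum queer superalgebra $U_q(\mathfrak q(n))$*, Comm. Math. Phys. 296 (2010).
- [GJKKK] D. Grantcharov, J. H. Jung, S.-J. Kang, M. Kashiwara, M. Kim, *Crystal bases for the quantum queer superalgebra*, J. Eur. Math. Soc. 17 (2015).
- [HKS] D. Hill, J. Kujawa, J. Sussan, *Degenerate affine Hecke–Clifford algebras and type Q Lie superalgebras*, Math. Z. 268 (2011).
- [JN] A. Jones, M. Nazarov, *Affine Sergeev algebra and $q$-analogues of the Young symmetrizers for projective representations of the symmetric group*, Proc. London Math. Soc. 78 (1999).
- [KKT] S.-J. Kang, M. Kashiwara, S. Tsuchioka, *Quiver Hecke superalgebras*, J. Reine Angew. Math. 711 (2016).
- [Ol] G. Olshanski, *Quantized universal enveloping superalgebra of type Q and a super-extension of the Hecke algebra*, Lett. Math. Phys. 24 (1992).
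- [PS] I. Penkov, V. Serganova, *Characters of finite-dimensional irreducible $\mathfrak q(n)$-modules*, Lett. Math. Phys. 40 (1997).
- [Sa] A. Savage, *The quantum isomeric supercategory*, arXiv:2207.03254.
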